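\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\etwo}{\mathbf{E}_2}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\LMod}{\operatorname{LMod}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\Spc}{\operatorname{Spc}}
\newcommand{\Spech}{\operatorname{Spec}^{h}}
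\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Lat}{\operatorname{Lat}}
\newcommand{\Ger}{\operatorname{Ger}}

\begin{document}

\title{Tensor triangular geometry of $\etwo$-algebras in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modules over an $\etwo$-algebra $A$ form a monoidal stable $\infty$-category. Such categories are the basic objects of categorified Koszul duality. They need not be braided, and $A$ need not have residue fields, so the usual methods for studying their localizations do not apply. We show that in characteristic zero their localization theory is nevertheless that of a commutative dg algebra $A^c$, with no finiteness or connectivity hypothesis on $A$. The smashing localizations of $A$ and of $A^c$ correspond bijectively. The Balmer spectrum of $A^c$ classifies the smashing ideals of the Drinfeld center which have a compact generator. It also carries a support theory for perfect $A$-modules which satisfies the tensor product formula and distinguishes all thick subcategories.
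\end{abstract}

\maketitle

\section{Introduction}

Tensor triangular geometry describes the localizations of a monoidal stable $\infty$-category by means of a topological space. For a commutative ring, the thick subcategories of perfect complexes are classified by their supports in the Zariski spectrum \cite{Th}. For a commutative dg algebra $C$ the same role is played by the Balmer spectrum $\Spc(C)$ \cite{Ba}. In characteristic zero one can study this space by mapping $C$ to graded fields \cite{Ma, BSY}.

\medskip

\noindent
{\it The case of $\etwo$-algebras.}
Let $k$ be a field of characteristic zero and let $A$ be an $\etwo$-algebra over $k$. The $\infty$-category $\LMod_A$ is monoidal, and every $k$-linear presentably monoidal stable $\infty$-category whose unit is a compact generator is of this form. These are the categories treated in Iwanari's categorified Koszul duality \cite{Iw1}. They also govern the deformation theory of stable $\infty$-categories, where $A$ is an algebra of Hochschild cochains or the $\etwo$-Koszul dual of an Artin algebra \cite{DAG, Iw2}. The cohomology of such an algebra is often not noetherian.

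There are not enough maps from $A$ to fields. For instance, let $A$ be the Hochschild cochain algebra of $k[y]$. The Gerstenhaber bracket of $\partial_y$ and $y$ is $1$, so $y$ does not vanish in any nonzero $\etwo$-algebra under $A$.

On the other hand, the formality of the little $2$-discs operad represents $A$ by a dg Gerstenhaber algebra. Forgetting the bracket, we obtain a commutative dg algebra $A^c$ with the same cohomology ring as $A$. Formality does {\it not} identify $A$ with $A^c$ as an associative algebra, because the map of operads $\mathbf{E}_1\to\etwo$ is not formal \cite{TW}. Thus $\LMod_A$ should be regarded as a quantization of $\Mod_{A^c}$. We compare the two through the Drinfeld center
\[
\ZZZ(A)=\End_{\LMod_A\otimes_k\LMod_A^{rev}}(\LMod_A).
\]

We first show that quantization does not change the smashing localizations (Theorem~\ref{main1}).

\begin{Theorem}
\label{intro1}
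For every $\etwo$-algebra $A$ over $k$, the following three ordered sets are isomorphic: the smashing subcategories of $\LMod_A$, the smashing ideals of $\ZZZ(A)$, and the smashing subcategories of $\Mod_{A^c}$.
\end{Theorem}

Next we determine which of these localizations come from perfect $A^c$-modules (Theorem~\ref{main2}).

\begin{Theorem}
\label{intro2}
A smashing ideal of $\ZZZ(A)$ is generated, as a localizing subcategory, by a compact object if and only if the corresponding subcategory of $\Mod_{A^c}$ is generated by a perfect module. Hence such ideals correspond bijectively to the quasi-compact open subsets of $\Spc(A^c)$.
\end{Theorem}

In particular the space $\Spc(A^c)$ is an invariant of the monoidal $\infty$-category $\LMod_A$, although $A^c$ depends on a choice of formality. This space controls the perfect $A$-modules (Theorem~\ref{main3}).

\begin{Theorem}
\label{intro3}
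Every perfect $A$-module $M$ has a closed support $\supp(M)\subset\Spc(A^c)$, compatible with base change along maps of $\etwo$-algebras, such that
\[
\supp(M\otimes N)=\supp(M)\cap\supp(N),
\]
and $M$ lies in the thick subcategory generated by $N$ if and only if $\supp(M)\subset\supp(N)$. Consequently, $\Spc(A^c)$ surjects onto the Balmer spectrum $\Spc(A)$ of perfect $A$-modules.
\end{Theorem}

\begin{Remark}
The surjection is a homeomorphism when $A^c$ is a filtered colimit of algebras with noetherian cohomology (Corollary~\ref{koszulcor}). We have not been able to decide whether it is injective for every $A$. Our methods give nothing in positive characteristic.
\end{Remark}

The closest earlier result is Mathew's thick subcategory theorem for rational $\mathbf{E}_\infty$-rings with noetherian homotopy \cite{Ma}, which rests on the construction of residue fields. The existence of points in the commutative setting was developed further in \cite{BSY, BHR}, and Hyslop \cite{Hy} used Schur functors to prove a nilpotence theorem for rational symmetric monoidal categories of moderate growth. The Appendix uses ideas from these works. Balmer spectra of monoidal categories without a braiding are studied in \cite{NVY}, and the description of smashing ideals by idempotents is that of \cite{BF}.

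The proofs have three steps. Formality gives $\ZZZ(A)$ a second tensor product, coming from $A^c$, and we show that the two products of any pair of objects generate the same localizing subcategory. This yields Theorem~\ref{intro1}. A compact object of $\ZZZ(A)$ resembles a coherent $D$-module and is usually far from perfect over $A^c$. The second step is a counting argument which shows that its vanishing can nevertheless be forced by finitely many commutative equations. The last step shows that a finitely presented idempotent commutative algebra is a finite localization.

Section~\ref{Pre} collects background. Section~\ref{SS} compares the two tensor products and states the precise form of Theorem~\ref{intro1}. Section~\ref{FL} does the same for Theorems~\ref{intro2} and \ref{intro3}, and contains the counting argument. The proofs are completed in Section~\ref{PR}, and Section~\ref{AP} gives applications. The commutative algebra is in Appendix~\ref{app}, which depends only on Section~\ref{notation}.

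\section{Preliminaries}
\label{Pre}

Throughout, $k$ is a field of characteristic zero and all algebras are over $k$. Complexes are unbounded and graded cohomologically.

\subsection{Notation and terminology}
\label{notation}
We follow \cite{HA} for $\infty$-categories and higher algebra.
\begin{itemize}
\item $\Perf(A)\subset\LMod_A$: the compact objects, called perfect modules.
\item $\Loc(X)$, $\thick(X)$: the localizing and the thick subcategory generated by $X$.
\item $\SSS^\perp$: the right orthogonal of a stable subcategory $\SSS$.
\item $A/y$: the cofiber of multiplication by a homogeneous class $y\in H^*(A)$ of even degree. A {\it Koszul object} is a finite tensor product of such modules.
\item A {\it cell} dg algebra or module is one which is free, as a graded object, on a well-ordered set of generators, such that the differential of each generator involves only earlier ones.
\end{itemize}

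We use two standard facts on compact objects. If $M$ is compact, then the compact objects in $\Loc(M)$ are those in $\thick(M)$, and for a compact object $X'$ of the quotient by $\Loc(M)$ the object $X'\oplus X'[1]$ lifts to a compact object \cite{Ne}. If $Y$ is a compact module over a dg algebra, then $Y\oplus Y[1]$ is equivalent to a finite cell module \cite{Th}.

In a presentably monoidal stable $\infty$-category, an {\it idempotent triangle} is a cofiber sequence
\[
e\longrightarrow\mathbf{1}\longrightarrow L\qquad\text{with}\qquad e\otimes L\simeq 0\simeq L\otimes e .
\]
The functor $L\otimes(-)$ is then a localization, and its kernel $\SSS$ is called a {\it smashing ideal}. The objects of $\SSS^\perp$ are those killed by $e\otimes(-)$; we call them {\it local}. For a second such triangle we have $\SSS\subset\SSS'$ if and only if $L'\otimes e\simeq0$.

Let $A$ be an $\etwo$-algebra. Since the unit generates $\LMod_A$, every localizing subcategory is a two-sided ideal. Suppose that $\SSS\subset\LMod_A$ is {\it smashing}, that is, a localizing subcategory whose inclusion has a colimit-preserving right adjoint. Then $\SSS$ and $\SSS^\perp$ are both ideals, so the decomposition of the unit into its parts in $\SSS$ and $\SSS^\perp$ is an idempotent triangle. Thus smashing subcategories are the same as smashing ideals, and $\SSS=\Loc(e)$.

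If $M$ is perfect, then $\Loc(M)$ is smashing; write $e_M$ for its idempotent. For perfect $M$ and $N$ we have
\begin{equation}
\label{meet}
\Loc(M)\cap\Loc(N)=\Loc(M\otimes N),
\end{equation}
because an object $X$ of the left side is equivalent to $e_M\otimes e_N\otimes X$. Hence the subcategories $\thick(M)$ form a distributive lattice $\Lat(A)$, with join given by $\oplus$ and meet by $\otimes$. Its ideals are the thick subcategories of $\Perf(A)$. The {\it Balmer spectrum} $\Spc(A)$ is the space of its prime ideals, topologized so that $\Lat(A)$ is the lattice of closed subsets with quasi-compact complement. For commutative $A$ this is the space of \cite{Ba}, and the closed subset attached to $M$ is written $\supp(M)$.

\subsection{The center}
\label{center}
The Drinfeld center $\ZZZ(A)$ is equivalent to the $\infty$-category $\Mod_A^{\etwo}$ of operadic modules \cite{Fr}. Only the latter description is used below. It is $\etwo$-monoidal with unit $A$, and its $\etwo$-algebras are the $\etwo$-algebras under $A$ \cite[3.4]{HA}. The forgetful functor
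\[
F:\ZZZ(A)\longrightarrow\LMod_A
\]
is monoidal and conservative, and it preserves limits and colimits. Let $I$ be its left adjoint.

By \cite[Section 3]{Fr}, operadic modules are the left modules over the factorization homology $\int_{S^1}A$, and $F$ is the restriction along the map $A\to\int_{S^1}A$ given by an arc. By excision, $\int_{S^1}A\simeq A\otimes_{A\otimes A^{op}}A$, where the arc acts through the first factor. The bar construction therefore expresses the $A$-bimodule $\int_{S^1}A$ as a colimit of sums of shifts of the diagonal bimodule. It follows that
\begin{equation}
\label{FI}
FI(X)\in\Loc(X)\qquad\text{for all }X\in\LMod_A .
\end{equation}

\subsection{Gerstenhaber algebras}
\label{ger}
Let $\Ger$ be the operad of unital Gerstenhaber algebras; the bracket $\{-,-\}$ has degree $-1$. There is a zigzag of quasi-isomorphisms of operads between $C_*(\etwo;k)$ and $\Ger$ \cite{Ta, Fre}. We fix one.

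By \cite{Hi}, the algebras in $\Mod_k$ over a colored topological operad are modeled by dg algebras over its operad of chains, and quasi-isomorphic dg operads have equivalent $\infty$-categories of algebras. The same holds for operadic modules. These equivalences preserve underlying complexes. We may therefore represent an $\etwo$-algebra by a cell Gerstenhaber algebra, again denoted by $A$. We write $A^c$ for its underlying commutative dg algebra.

\begin{Lemma}
\label{cell}
If $A$ is a cell Gerstenhaber algebra, then $A^c$ is a cell commutative algebra.
\end{Lemma}

\begin{proof}
The algebra $A^c$ is free on a basis of Lie words in the generators of $A$. Order the finite multisets of generators by comparing their largest elements first. This is a well-ordering. The differential replaces a letter of a Lie word by an expression in smaller letters. After expansion by the Leibniz rule, the result is a polynomial in Lie words with smaller multisets of letters.
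\end{proof}

Operadic modules over the Gerstenhaber algebra $A$ are left modules over a dg algebra $U$. It is generated by $A^c$ and by symbols $H_a$, linear in $a\in A$, subject to
\[
[H_a,b]=\{a,b\},\qquad [H_a,H_b]=H_{\{a,b\}},\qquad H_{ab}=aH_b+(-1)^{|a||b|}bH_a .
\]
This is the enveloping algebra of the Lie--Rinehart algebra $\Omega^1_{A^c}[1]$. Filter $U$ by the number of symbols $H_a$. By the Poincar\'e--Birkhoff--Witt theorem \cite{Ri}, the graded pieces are the modules $\Sym^j_{A^c}(\Omega^1_{A^c}[1])$, on which the left and right actions of $A^c$ agree. They are cell modules by Lemma~\ref{cell}. In particular, every cell $U$-module is a cell $A^c$-module.

We thus obtain an equivalence $\ZZZ(A)\simeq\LMod_U$ and a second forgetful functor
\[
F^c:\ZZZ(A)\longrightarrow\Mod_{A^c}.
\]
It is conservative and preserves limits and colimits. Its left adjoint is $I^c=U\otimes_{A^c}(-)$, and the filtration of $U$ shows that
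\begin{equation}
\label{FIc}
F^cI^c(X)\in\Loc(X)\qquad\text{for all }X\in\Mod_{A^c}.
\end{equation}

If $X$ and $Y$ are $U$-modules, then so is $X\otimes_{A^c}Y$, with $H_a$ acting by the Leibniz rule. We denote the derived functor by $X\otimes^cY$. Thus $\ZZZ(A)$ has two tensor products with the same unit, and
\[
F(X\otimes Y)\simeq FX\otimes FY,\qquad F^c(X\otimes^cY)\simeq F^cX\otimes F^cY .
\]
The objects $FX$ and $F^cX$ have the same cohomology as $H^*(A)$-modules, since both actions are given by the generator of $H_0(\etwo(2))$. Both $F$ and $F^c$ commute with restriction along maps of algebras.

\section{Smashing subcategories and the center}
\label{SS}

An equivalence of operads does not directly compare $\otimes$ with $\otimes^c$. It does preserve a third operation, which uses all binary operations at once.

\begin{Construction}
By a {\it triple} $(A,X,Y)$ we mean an $\etwo$-algebra $A$ with two operadic modules. Consider the free $\etwo$-algebra under $A$ on the module $X\oplus Y$. Give $X$ weight $(1,0)$ and $Y$ weight $(0,1)$. We define $X\star Y\in\ZZZ(A)$ to be the part of weight $(1,1)$.

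Triples and bigraded algebras are algebras over colored operads built from $\etwo$, and the free algebra is the left adjoint of a forgetful functor between them. Hence $X\star Y$ may equally be computed with the operad $\Ger$.
\end{Construction}

\begin{Proposition}
\label{twoproducts}
For all $X,Y\in\ZZZ(A)$ we have
\[
\Loc(X\otimes Y)=\Loc(X\star Y)=\Loc(X\otimes^cY).
\]
In particular, $X\otimes Y\simeq0$ if and only if $X\otimes^cY\simeq0$.
\end{Proposition}

\begin{proof}
Let $T$ be either $X\otimes Y$ or $X\otimes^cY$. We will construct a cofiber sequence
\begin{equation}
\label{cof}
T\stackrel{t}{\longrightarrow}T\longrightarrow X\star Y
\end{equation}
in $\ZZZ(A)$, natural in the triple, such that $t$ is zero on cohomology whenever the triple is free on graded vector spaces $(V,V',V'')$.

This suffices. The underlying complex of $T$ is a relative tensor product, so it commutes with sifted colimits of triples. The same is then true of the telescope $T[t^{-1}]$. The telescope vanishes on free triples, and every triple is a geometric realization of free ones. Hence it always vanishes. Therefore $T$ is the colimit of the fibers of the maps $t^n$, and these lie in $\thick(X\star Y)$. Conversely $X\star Y\in\thick(T)$ by (\ref{cof}).

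Suppose that $T=X\otimes Y$. The tensor products of $X$ and $Y$ in the $\etwo$-monoidal $\infty$-category $\ZZZ(A)$ form a local system on $\etwo(2)\simeq S^1$. By the formula for free algebras \cite[3.1.3]{HA}, its colimit is $X\star Y$. This gives (\ref{cof}) with $t=\sigma-1$, where $\sigma$ is the monodromy. For a free triple, excision identifies the fiber of this local system over a pair of points $\{p,q\}\subset\mathbf{R}^2$ with
\[
\Bigl(\int_{\mathbf{R}^2\setminus\{p,q\}}A\Bigr)\otimes V'\otimes V''\ \simeq\
\bigoplus_{n\ge0}\Bigl(C_*\bigl(\Conf_n(\mathbf{R}^2\setminus\{p,q\})\bigr)\otimes_{\Sigma_n}V^{\otimes n}\Bigr)\otimes V'\otimes V''.
\]
Here $\Conf_n$ is the ordered configuration space, and $\sigma$ is the monodromy of the fibration $\Conf_{n+2}(\mathbf{R}^2)\to\Conf_2(\mathbf{R}^2)$. This fibration is trivial, because the group of complex affine transformations acts simply transitively on its base. So $t$ is zero on cohomology.

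Suppose that $T=X\otimes^cY$. Represent the triple by a cell triple with generators $(V,V',V'')$. As a graded object, the free algebra under $A$ on $X\oplus Y$ is the free Gerstenhaber algebra on $V\oplus V'\oplus V''$. Let $W_{ij}$ be the span of the Lie words of weight $(i,j)$. Then
\[
X=A\otimes W_{10},\qquad Y=A\otimes W_{01},\qquad X\star Y=A\otimes\bigl((W_{10}\otimes W_{01})\oplus W_{11}\bigr).
\]
The bracket $W_{10}\otimes W_{01}\to W_{11}$ is bijective, by Lazard's elimination theorem for free Lie algebras. Moreover the bracket of $X$ with $Y$ is $A^c$-bilinear modulo products. Hence the product and the bracket give a natural short exact sequence of $U$-modules
\[
0\longrightarrow X\otimes_{A^c}Y\longrightarrow X\star Y\longrightarrow (X\otimes_{A^c}Y)[1]\longrightarrow0 .
\]
Its connecting map gives (\ref{cof}). For a free triple all differentials vanish, so $t$ is zero on cohomology.
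\end{proof}

\begin{Lemma}
\label{lift}
Let $(G,J)$ be either $(F,I)$ or $(F^c,I^c)$. Let $\SSS=\Loc(M)$ be a smashing subcategory of the target of $G$. Then $G^{-1}(\SSS)=\Loc(JM)$, and the idempotent triangle of $\SSS$ is the image under $G$ of a cofiber sequence $e\to A\to L$ in $\ZZZ(A)$. If $M$ is perfect, then $JM$ is compact.
\end{Lemma}

\begin{proof}
By (\ref{FI}) and (\ref{FIc}) we have $\Loc(JM)\subset G^{-1}(\SSS)$. By adjunction, $\Loc(JM)^\perp=G^{-1}(\SSS^\perp)$. Every $N\in\ZZZ(A)$ fits into a cofiber sequence $N'\to N\to N''$ with $N'\in\Loc(JM)$ and $N''\in\Loc(JM)^\perp$. The functor $G$ carries it to the decomposition of $GN$ with respect to $\SSS$. If $GN\in\SSS$, then $GN''\simeq0$, so $N''\simeq0$. This proves the first assertion, and the case $N=A$ proves the second. The last one holds because $G$ preserves colimits.
\end{proof}

The precise form of Theorem~\ref{intro1} is the following.

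\begin{Theorem}
\label{main1}
The maps $\SSS\mapsto F^{-1}(\SSS)$ and $\SSS'\mapsto(F^c)^{-1}(\SSS')$ are isomorphisms from the ordered sets of smashing subcategories of $\LMod_A$ and of $\Mod_{A^c}$, respectively, onto the ordered set of smashing ideals of $\ZZZ(A)$.
\end{Theorem}

We write $\SSS\mapsto\SSS^c$ for the resulting isomorphism, so that $F^{-1}(\SSS)=(F^c)^{-1}(\SSS^c)$.

\section{Finite localizations and supports}
\label{FL}

Let $\SSS\subset\LMod_A$ be smashing, and let $e^c\to A^c\to L^c$ be the idempotent triangle of $\SSS^c$. Then $L^c$ is a commutative $A^c$-algebra in a unique way. A commutative $A^c$-algebra is local if and only if it receives a map from $L^c$, and such a map is unique \cite[4.8.2]{HA}.

\begin{Theorem}
\label{main2}
The following conditions are equivalent.
\begin{enumerate}
\item $F^{-1}(\SSS)=\Loc(Y)$ for a compact object $Y$ of $\ZZZ(A)$.
\item $L^c$ is a compact object of the $\infty$-category of commutative $A^c$-algebras.
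\item $\SSS^c=\Loc(N)$ for a perfect $A^c$-module $N$.
\end{enumerate}
They hold if $\SSS=\Loc(M)$ for a perfect $A$-module $M$.
\end{Theorem}

\begin{Definition}
For $M\in\Perf(A)$, choose $N\in\Perf(A^c)$ with $\Loc(M)^c=\Loc(N)$. We set $\supp(M)=\supp(N)\subset\Spc(A^c)$. This does not depend on the choice of $N$.
\end{Definition}

\begin{Theorem}
\label{main3}
Let $M$ and $M'$ be perfect $A$-modules.
\begin{enumerate}
\item $M\in\thick(M')$ if and only if $\supp(M)\subset\supp(M')$.
\item We have $\supp(0)=\emptyset$, $\supp(A)=\Spc(A^c)$, and
\[
\supp(M\oplus M')=\supp(M)\cup\supp(M'),\quad \supp(M\otimes M')=\supp(M)\cap\supp(M').
\]
\item $\supp(A/y)=\supp(A^c/y)$ for every homogeneous class $y$ of even degree.
\item For a map of $\etwo$-algebras $A\to B$, the support of $B\otimes_AM$ is the inverse image of $\supp(M)$ under $\Spc(B^c)\to\Spc(A^c)$.
\item The map $\Spc(A^c)\to\Spc(A)$ given by $x\mapsto\{M\mid x\notin\supp(M)\}$ is continuous and surjective.
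\end{enumerate}
\end{Theorem}

The main point is the implication (1)$\Rightarrow$(2) of Theorem~\ref{main2}. It follows from a form of Nakayama's lemma for $U$-modules. The proof counts derivatives in a long product, in the spirit of Levi's lemma in differential algebra.

\begin{Proposition}
\label{nakayama}
Let $f:e\to A$ be a morphism in $\ZZZ(A)$. Let $Y\in\ZZZ(A)$ be a compact object such that $f\otimes1:e\otimes^cY\to Y$ is an equivalence. Then there are a perfect $A^c$-module $P$ and a map $P\to F^ce$ with the following property. If $B$ is a commutative $A^c$-algebra such that the composite
\[
B\otimes_{A^c}P\longrightarrow B\otimes_{A^c}F^ce\longrightarrow B
\]
is null, then $B\otimes_{A^c}F^cY\simeq0$.
\end{Proposition}

\begin{proof}
In this proof all tensor products are strict and taken over $A^c$. We may assume that $e$ is a cell $U$-module and that $f$ is a strict map. Replacing $Y$ by $Y\oplus Y[1]$, we may assume that $Y$ is a finite cell $U$-module, with generators $y_1,\dots,y_\ell$. Since $Y$ is cofibrant, there is a map of dg $U$-modules
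\[
\Delta:Y\longrightarrow e\otimes Y
\]
such that $(f\otimes1)\Delta$ is homotopic to the identity.

By a {\it word} we mean a product $H_{a_1}\cdots H_{a_s}$ with $a_1,\dots,a_s\in A$ homogeneous. We call the $a_i$ its {\it letters}. Words span $U$ as a left $A^c$-module. Hence there are finite sets $\Sigma\subset A$ and $E\subset e$ of homogeneous elements, and an integer $r\ge0$, such that each $\Delta(y_i)$ is a $k$-linear combination of elements
\[
m\otimes wy_j,\qquad m\in E,\quad w\text{ a word with at most $r$ letters, all in }\Sigma .
\]
There are only finitely many elements $wm\in e$ with $m$ and $w$ of this form. As $e$ is a cell $A^c$-module, they all lie in a finite cell $A^c$-submodule $P\subset e$. We show that $P$ has the required property.

Let $\Delta_n:Y\to e^{\otimes n}\otimes Y$ be the $n$-th iterate of $\Delta$, so that $\Delta_{n+1}=(1^{\otimes n}\otimes\Delta)\Delta_n$. Let $w$ be any word, with $s$ letters. The map $\Delta$ is $U$-linear and each $H_a$ acts on a tensor product by the Leibniz rule. By induction on $n$, the element $\Delta_n(wy_i)$ is therefore a $k$-linear combination of terms
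\begin{equation}
\label{terms}
w_1m_1\otimes\cdots\otimes w_nm_n\otimes w_{n+1}y_j,\qquad m_1,\dots,m_n\in E,
\end{equation}
in which the words $w_1,\dots,w_{n+1}$ together consist of the $s$ letters of $w$ and at most $rn$ further letters from $\Sigma$.

At most $s$ of the words $w_1,\dots,w_n$ contain one of the letters of $w$. Among the others, at most $rn/(r+1)$ have more than $r$ letters. If $n>(r+1)s$, then $s+rn/(r+1)<n$. In this case every term (\ref{terms}) has at least one factor $w_\nu m_\nu$ in $P$.

Now let $B$ be as in the statement, represented by a commutative dg algebra under $A^c$. The map $f_B:B\otimes e\to B$ is null-homotopic on $B\otimes P$. As a graded module, $P$ is a direct summand of $e$, so the null-homotopy extends to a $B$-linear map on $B\otimes e$. Thus $f_B$ is homotopic to a map of dg $B$-modules $g$ which vanishes on $B\otimes P$. Consider the endomorphism
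\[
\phi=(g\otimes1)\circ\Delta:B\otimes Y\longrightarrow B\otimes Y .
\]
It is homotopic to the identity, and $\phi^n=(g^{\otimes n}\otimes1)\circ\Delta_n$. By the previous paragraph, $\phi^n(1\otimes wy_i)=0$ for $n>(r+1)s$. The elements $1\otimes wy_i$ generate $B\otimes Y$ over $B$, so $\phi$ is locally nilpotent. Hence $B\otimes Y$ is acyclic. It computes the derived tensor product because $Y$ is a cell $A^c$-module.
\end{proof}

\section{Proofs of the main results}
\label{PR}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $e\to A\to L$ be a cofiber sequence in $\ZZZ(A)$. Both $F$ and $F^c$ are conservative. By Proposition~\ref{twoproducts}, the following are therefore equivalent: the sequence is an idempotent triangle; its image under $F$ is one; its image under $F^c$ is one.

Suppose that these conditions hold. Let $\SSS$ and $\SSS'$ be the smashing subcategories defined by the two images. Proposition~\ref{twoproducts} also gives
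\[
F^{-1}(\SSS)=\{N\mid L\otimes N\simeq0\}=\{N\mid L\otimes^cN\simeq0\}=(F^c)^{-1}(\SSS').
\]
So every smashing ideal of $\ZZZ(A)$ is an inverse image in both ways. By Lemma~\ref{lift}, every smashing subcategory of $\LMod_A$ or of $\Mod_{A^c}$ arises from such a sequence. Hence both maps in the theorem are well defined and surjective.

Finally, let $e_1\to A\to L_1$ and $e_2\to A\to L_2$ be idempotent triangles in $\ZZZ(A)$. In each of the three categories, the first smashing ideal is contained in the second if and only if the tensor product of the images of $L_2$ and $e_1$ vanishes. These three conditions are equivalent by Proposition~\ref{twoproducts}. So both maps preserve and reflect the order, and in particular they are injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Lemma~\ref{lift} gives (3)$\Rightarrow$(1). It also shows that (1) holds when $\SSS$ is generated by a perfect $A$-module. The implication (2)$\Rightarrow$(3) is Proposition~\ref{compactfinite}.

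Assume (1), and let $e\to A\to L$ be the idempotent triangle of $F^{-1}(\SSS)$. Since $L\otimes^cY\simeq0$, Proposition~\ref{nakayama} provides a map $P\to F^ce=e^c$. Let
\[
B=A^c\otimes_{\Sym_{A^c}(P)}A^c,
\]
where one map $\Sym_{A^c}(P)\to A^c$ is induced by $P\to e^c\to A^c$ and the other by zero. This is the commutative $A^c$-algebra which classifies null-homotopies of $P\to A^c$. It is compact because $P$ is perfect.

By Proposition~\ref{nakayama} we have $B\otimes F^cY\simeq0$. Since $e\in\Loc(Y)$, it follows that $B\otimes e^c\simeq0$. So there is a map of algebras $L^c\to B$. On the other hand $P\to A^c$ becomes null over $L^c$, so there is a map $B\to L^c$. The composite $L^c\to L^c$ is the identity by uniqueness. Thus $L^c$ is a retract of $B$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Assertion (1) holds because $\SSS\mapsto\SSS^c$ is an isomorphism of ordered sets and $\Loc(M')\cap\Perf(A)=\thick(M')$. Such an isomorphism preserves joins, meets, and the least and greatest elements. Together with (\ref{meet}) this gives (2).

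For (3) and (4) we use the right orthogonals computed in the proof of Lemma~\ref{lift}. They show that $\SSS'=\SSS^c$ if and only if $F^{-1}(\SSS^\perp)=(F^c)^{-1}(\SSS'^\perp)$.

Let $X\in\ZZZ(A)$. Then $FX$ is right orthogonal to $\Loc(A/y)$ if and only if $y$ acts invertibly on $H^*(X)$. The same condition characterizes the orthogonality of $F^cX$ to $\Loc(A^c/y)$. This proves (3).

Let $\Loc(M)^c=\Loc(N)$, and let $X\in\ZZZ(B)$ have restriction $X_A\in\ZZZ(A)$. By adjunction, $FX$ lies in $\Loc(B\otimes_AM)^\perp$ if and only if $FX_A$ lies in $\Loc(M)^\perp$. This holds if and only if $F^cX_A$ lies in $\Loc(N)^\perp$, that is, if and only if $F^cX$ lies in $\Loc(B^c\otimes_{A^c}N)^\perp$. Hence $\supp(B\otimes_AM)=\supp(B^c\otimes_{A^c}N)$, which is the inverse image of $\supp(N)$. This proves (4).

By (1) and (2), the support defines an injective homomorphism of bounded distributive lattices $\Lat(A)\to\Lat(A^c)$. The map in (5) is the induced map on prime ideals. It is surjective by the prime ideal theorem for distributive lattices.
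\end{proof}

\section{Koszul duals and other applications}
\label{AP}

Let $\mathcal{M}$ be any $k$-linear presentably monoidal stable $\infty$-category, and let $A$ be the endomorphism $\etwo$-algebra of its unit. The thick subcategory generated by the unit is $\Perf(A)$, so Theorem~\ref{main3} applies to it. For the categorified Koszul dual $\End_{\LMod_B}(\Mod_k)$ of an augmented $\etwo$-algebra $B$, the algebra $A$ is the $\etwo$-Koszul dual $\DD_2(B)$ \cite[Section 3]{Iw1}. For the bimodules over a dg algebra, it is the algebra of Hochschild cochains.

In many cases the support can be read off from cohomology. Write $\Spech H^*(A)$ for the space of homogeneous prime ideals.

\begin{Corollary}
\label{koszulcor}
Suppose that $A^c$ is a filtered colimit of commutative algebras with noetherian cohomology. Then every thick subcategory of $\Perf(A)$ is generated by Koszul objects, and
\[
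\Spc(A^c)\cong\Spc(A)\cong\Spech H^*(A).
\]
\end{Corollary}

\begin{proof}
Let $C$ be a commutative algebra over $\mathbf{Q}$ with noetherian cohomology. Mathew \cite[Theorem 1.4]{Ma} proved that $\Spc(C)\cong\Spech H^*(C)$, where $\supp(C/y)$ corresponds to the zero locus of $y$. Both spaces turn filtered colimits of algebras into limits, so the same holds for $C=A^c$. Thus every element of $\Lat(A^c)$ is represented by a Koszul object. By Theorem~\ref{main3} (2) and (3), the injection $\Lat(A)\to\Lat(A^c)$ is then bijective, and every element of $\Lat(A)$ is represented by a Koszul object.
\end{proof}

\begin{Example}
The hypothesis holds if $H^*(A)$ is noetherian. It also holds if $H^*(A)$ is a free graded commutative algebra on any set of generators, because then $A^c\simeq H^*(A)$. There is no condition on the bracket or on the higher operations.
\end{Example}

For the center we can treat all localizing ideals, and not only the smashing ones.

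\begin{Corollary}
Every localizing ideal of $\ZZZ(A)$ has the form $(F^c)^{-1}(\mathcal{L})$ for a localizing subcategory $\mathcal{L}$ of $\Mod_{A^c}$. If $A^c$ is formal and $H^*(A)$ is noetherian, then the localizing ideals of $\ZZZ(A)$ correspond bijectively to the subsets of $\Spech H^*(A)$.
\end{Corollary}

\begin{proof}
By Proposition~\ref{twoproducts}, the products $\otimes$ and $\otimes^c$ have the same localizing ideals. In particular each $(F^c)^{-1}(\mathcal{L})$ is an ideal. Given a localizing ideal $\mathcal{N}$, put $\mathcal{L}=(I^c)^{-1}(\mathcal{N})$.

For $N\in\ZZZ(A)$, the $U$-linear map $I^cF^cN\to U\otimes^cN$ extending $n\mapsto1\otimes n$ is an equivalence, as one sees on the graded pieces of the filtration of $U$. So $N\in\mathcal{N}$ implies $F^cN\in\mathcal{L}$. Conversely, $N$ is the realization of its bar resolution, whose terms $(I^cF^c)^{n+1}N$ lie in $\Loc(I^cF^cN)$ by (\ref{FIc}). So $F^cN\in\mathcal{L}$ implies $N\in\mathcal{N}$.

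Suppose now that $A^c$ is formal with noetherian cohomology. By \cite[Theorem 8.1]{BIK}, the localizing subcategories of $\Mod_{A^c}$ correspond bijectively to the sets of homogeneous primes. The set attached to $\mathcal{L}$ consists of those $\mathfrak{p}$ for which $\mathcal{L}$ contains the local cohomology object $\Gamma_{\mathfrak{p}}A^c$. This object is a tensor product of terms of two idempotent triangles, so it lies in the essential image of $F^c$ by Lemma~\ref{lift}. Hence $\mathcal{L}$ is determined by $(F^c)^{-1}(\mathcal{L})$.
\end{proof}

\appendix

\section{Compact idempotent algebras}
\label{app}

Let $C$ be a commutative algebra in $\Mod_k$. Unadorned tensor products are over $C$, and all $C$-algebras are commutative. To\"en and Vezzosi \cite[1.2.10]{TV} showed that the localization of $C$ away from a perfect module is a compact $C$-algebra. We prove the converse.

A {\it point} of $C$ is a nonzero $C$-algebra $\kappa$ such that every nonzero homogeneous element of $H^*(\kappa)$ is invertible. Its cohomology lies in even degrees, and every $\kappa$-module is a sum of shifts of $\kappa$. For a perfect $C$-module $P$, let $b_\kappa(P)$ be the number of summands of $\kappa\otimes P$.

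The first lemma adapts the construction of points in \cite{Ma, BSY}.

\begin{Lemma}
\label{cover}
Let $\PPP$ be a class of $C$-algebras with the following properties.
\begin{enumerate}
\item[(a)] It contains $0$ and all points.
\item[(b)] If $B\in\PPP$ and there is a map $B\to B'$, then $B'\in\PPP$.
\item[(c)] If a filtered colimit lies in $\PPP$, then so does one of its terms.
\end{enumerate}
If $X$ is a $C$-module with $B\otimes X\simeq0$ for all $B\in\PPP$, then $X\simeq0$.
\end{Lemma}

\begin{proof}
For a homogeneous class $y\in H^*(B)$, put $B/\!/y=B\otimes_{\Sym(ky)}k$. The algebras $B/\!/y$ and $B[y^{-1}]$ jointly detect whether a $B$-module is zero. If $y$ is even, this holds because $B/\!/y\simeq B/y$. If $y$ is odd, it holds because $\Sym(ky)$ is an extension of two shifts of $k$, so that $B\in\thick(B/\!/y)$.

Let $\GGG$ be the smallest class which contains $\PPP$, and which contains $B$ whenever it contains both $B/\!/y$ and $B[y^{-1}]$ for some $y$. By induction on the number of steps, $\GGG$ satisfies (b) and (c), and $B\otimes X\simeq0$ for all $B\in\GGG$. For (c), note that $y$ is defined at some stage of the colimit and that both operations commute with filtered colimits.

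It remains to show that $C\in\GGG$. Suppose not. Given $B\notin\GGG$ and $y$, we can either kill or invert $y$ and stay outside $\GGG$. By (c), filtered colimits also stay outside $\GGG$. Transfinite induction thus gives a map $B\to B'$ with $B'\notin\GGG$ under which every homogeneous class becomes zero or invertible. Starting from $C$, we repeat this countably many times and pass to the colimit. The result is a point outside $\GGG$, contradicting (a).
\end{proof}

\begin{Lemma}
\label{schur}
Let $P$ be a perfect $C$-module and let $a\ge0$. There is a perfect $C$-module $N_a(P)$ such that, for every point $\kappa$, we have $\kappa\otimes N_a(P)\not\simeq0$ if and only if $b_\kappa(P)\ge a$.
\end{Lemma}

\begin{proof}
For $i,j\ge0$, let $S_{ij}$ be the Schur functor of the rectangle with $i+1$ rows and $j+1$ columns. It is a summand of a tensor power, so it preserves perfect modules and commutes with base change. It kills a super vector space of dimension $(p|q)$ if and only if $p\le i$ and $q\le j$ \cite[Corollaire 1.9]{De}. We may therefore take $N_a(P)=\bigotimes_{i+j=a-1}S_{ij}(P)$, with $N_0(P)=C$.
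\end{proof}

\begin{Proposition}
\label{compactfinite}
Let $e\to C\to L$ be an idempotent triangle in $\Mod_C$ with smashing subcategory $\SSS$. If $L$ is a compact $C$-algebra, then $\SSS$ is generated by a perfect module.
\end{Proposition}

\begin{proof}
A $C$-algebra is local if and only if it receives a map from $L$. So the class of local algebras satisfies (b) and (c) of Lemma~\ref{cover}.

{\it Step 1.} We describe the local points. For a map of modules $P\to C$, let $B_P=C\otimes_{\Sym_C(P)}C$ be the algebra which classifies its null-homotopies. The map $e\otimes B_e\to B_e$ is null, so $B_e$ is a retract of $L\otimes B_e$ and is local. Write $e$ as a filtered colimit of perfect modules. By (c), there is a perfect module $P$ with a map $P\to e$ such that $B_P$ is local.

Let $f:P\to C$ be the composite and let $Q$ be its cofiber. If a point $\kappa$ is local, then $\kappa\otimes f$ is null, since it factors through $\kappa\otimes e\simeq0$. If $\kappa\otimes f$ is null, then $\kappa$ is a $B_P$-algebra and hence is local. Therefore
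\[
\kappa\text{ is local}\quad\Longleftrightarrow\quad b_\kappa(Q)=b_\kappa(P)+1 .
\]
The numbers $b_\kappa(P)$ and $b_\kappa(Q)$ are bounded by a constant $b$, because $P$ and $Q$ are retracts of finite cell modules. List the modules $N_a(P)\otimes N_{a'}(Q)$ for $0\le a,a'\le b$ in order of decreasing $a+a'$, and call them $N_1,\dots,N_r$. The first one which does not vanish at $\kappa$ is the one with $(a,a')=(b_\kappa(P),b_\kappa(Q))$. Thus the following holds.
\begin{itemize}
\item[$(*)$] For every point $\kappa$ there is an $i$ with $\kappa\otimes N_i\not\simeq0$, and whether $\kappa$ is local depends only on the least such $i$.
\end{itemize}

{\it Step 2.} We prove the proposition by induction on $r$, for all $C$, all compact $L$, and all lists of perfect modules satisfying $(*)$. If $r=0$, then $C$ has no points, so $C\simeq0$ by Lemma~\ref{cover}.

Let $r>0$ and put $N=N_1$. Let $C\to C'$ be the localization with kernel $\Loc(N)$. The $C'$-modules are the $C$-modules killed by $N\otimes(-)$. The compact idempotent $C'$-algebra $L\otimes C'$ and the base changes of $N_2,\dots,N_r$ satisfy $(*)$. By induction, $\SSS\cap\Mod_{C'}$ is generated by a perfect $C'$-module. After adding a shift of this module to itself, we may assume that it has the form $C'\otimes X$ with $X\in\Perf(C)$. By $(*)$ there are two cases.

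Suppose first that no point with $\kappa\otimes N\not\simeq0$ is local. Apply Lemma~\ref{cover} over $L$ to the class of algebras which kill $N$. It gives $L\otimes N\simeq0$. Then $L\otimes X\simeq L\otimes C'\otimes X\simeq0$, so $N\oplus X\in\SSS$. An object of $\SSS$ which is right orthogonal to $\Loc(N\oplus X)$ is a $C'$-module, and it is right orthogonal to $\Loc(C'\otimes X)$. Hence it is zero. Thus $\SSS=\Loc(N\oplus X)$.

Suppose next that every point with $\kappa\otimes N\not\simeq0$ is local. Apply Lemma~\ref{cover} to the class of algebras which either are local or kill $N$. It gives $e\otimes N\simeq0$. So $\SSS=\Loc(e)$ is contained in $\Mod_{C'}$, and is therefore generated by $C'\otimes X$. The composite $e\otimes X\to X\to C'\otimes X$ is an equivalence, because it is also the composite of the two equivalences
\[
e\otimes X\longrightarrow e\otimes C'\otimes X\longrightarrow C'\otimes X .
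\]
Hence $C'\otimes X$ is a retract of $X$, and so it is perfect over $C$.
\end{proof}

\end{document}
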